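\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
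\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Lax hierarchies are Hamiltonian]
{A short proof that Lax hierarchies on Riemann surfaces are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sheinman's theorem that the Lax flows
attached to the classical Lax operator algebras commute and are
Hamiltonian for the Krichever--Phong form. We rewrite the form without
eigenvectors, in terms of local potentials of tangent vectors. A Lax
equation comes with a potential of its own, and for this potential the
Hamiltonian property is the residue theorem. The proof works for any
number of Tyurin points, wherever the flows are defined. We also give
conditions under which they are defined, and examples where they are
not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

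Tyurin parameters of vector bundles entered soliton theory in the work
of I.M.~Krichever and S.P.~Novikov \cite{KN}. In \cite{Kr} Krichever
used them to build Lax equations whose spectral parameter runs over a
curve of any genus. He showed that these equations commute and are
Hamiltonian for a 2-form which he had introduced with D.H.~Phong
\cite{KP}. His operators take values in $\gl(N)$. Their orthogonal and
symplectic counterparts appeared in \cite{KS}, and O.K.~Sheinman
extended the theory to them. His main result
\cite[Theorem~7.1, together with Theorem~5.2]{Sh} says that the flows
\[
 \pa_aL=[L,M_a],\qquad M_a=w_i^{-m}L^k+O(1)\ \text{ at }P_i,
\]
commute and have the Hamiltonians
$H_a=-\frac1{k+1}\res_{P_i}\tr(w_i^{-m}L^{k+1})\varpi$, where $\varpi$
is a fixed holomorphic differential.

The proof in \cite{Sh} rests on four computations with Laurent series.
They give the curvature of two $M$-operators (Lemma~2.1 there), the
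motion of the coefficients of $L$ (Lemma~4.1), the tangency of $[L,M]$
to the phase space (Lemma~4.3, which also needs a dimension count),
and the holomorphy of the spectra of $L$ and $\pa_a+M_a$ (Lemma~7.2).
A chain of trace identities for the eigenvectors then produces $H_a$.
Later Sheinman treated all semisimple algebras at once
\cite{Sh2,Sh3,Sh4}, using E.B.~Vinberg's observation that the
conditions at the Tyurin points come from a $\Z$-grading. This removes
the case distinctions, but the form is still handled through
eigenvectors.

The aim of this article is a proof which needs none of those four
computations. It has two ingredients. The first is that the definition
of an $M$-operator and the equations of motion of the Tyurin
parameters together amount to one congruence,
$M\equiv\Phi^{-1}\pa\Phi$. The second is that the Krichever--Phong
form can be evaluated with other local solutions of this congruence in
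place of the one given by the eigenvectors. For the flow $\pa_a$ we
use $M_a$ itself, corrected at $P_i$ by $w_i^{-m}L^k$. The Hamiltonian
is then found in one line.

Several of the ideas are known. The local conjugation of $L$ to a
holomorphic matrix is in \cite[Lemma~2.1]{Kr} and
\cite[Section~6]{Sh}, and its description by a grading is Vinberg's
(see \cite{Sh4}). Proving commutativity through the regularity of a
curvature is standard, and is done in \cite{Kr}. Our formula for the
form is a version of the \v{C}ech expression for the symplectic form
on moduli of Higgs bundles \cite{BR,Bo,Ma}. The choice of potential
reflects the fact that Hitchin flows reglue the bundle at a point; see
\cite{BZF,Ab} for the loop group approach, and \cite{Do,Be} for
$r$-matrices in Tyurin parameters. What we add is a direct link
between these ideas and the explicit objects of \cite{Sh}, with no
moduli spaces, reduction or $r$-matrices. The only outside results we
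use are the Riemann--Roch and residue theorems and, in the last
section, Serre duality.

In Section~\ref{S:oper} we define $M$- and $L$-operators and prove the
congruence. In Sections~\ref{S:Lax} and~\ref{S:hier} we deduce that
the Lax equations define commuting vector fields. In
Section~\ref{S:sympl} we rewrite the Krichever--Phong form, and in
Section~\ref{S:Ham} we prove the main theorem. Along the way we
correct a sign and a general position condition of \cite{Sh}.

Section~\ref{S:ex} is not used in that proof. It concerns the
existence of the operators $M_a$ and the nondegeneracy of the form.
Our theorems hold wherever the $M_a$ exist. In \cite{Sh} their generic
existence is inferred from a count of parameters. We prove it for
suitable numbers of Tyurin points, for every classical algebra and
every positive genus. We also show that it can fail for the numbers
chosen in \cite{Sh} for the orthogonal and symplectic algebras, so the
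proviso cannot be dropped.

\section{$M$-operators and $L$-operators}\label{S:oper}

Let $\Sigma$ be a compact Riemann surface of genus $g\ge1$ with
distinct marked points $P_0,P_1,\dots,P_r$, $r\ge1$. Let $G$ be
$GL(N)$ with $N\ge2$, or $SO(N)$ with $N\ge3$, or $Sp(N)$ with $N$
even, and let $\g$ be its Lie algebra. (The case of $\sln(N)$ follows
by restriction; see Section~\ref{S:Ham}.) Put $\eps=0,-1,1$
respectively. Let $\sigma$ be the unit matrix in the first case, and
the matrix of the invariant bilinear form in the other two. The
algebra $\g$ is spanned by the matrices
\[
 x\circ y=(xy^t+\eps\,yx^t)\sigma,\qquad x,y\in\C^N .
\]

\emph{Tyurin data} consist of a finite nonempty set
$\Gamma\subset\Sigma\setminus\{P_0,\dots,P_r\}$ and, for each
$\gamma\in\Gamma$, a line $\C\alpha\subset\C^N$, isotropic in the
orthogonal case. We fix the number $|\Gamma|$ arbitrarily. The Tyurin
data then form a connected manifold $\cT$. Put
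$S=\Gamma\cup\{P_1,\dots,P_r\}$, and let $\cR$ be the space of
$\g$-valued meromorphic functions holomorphic outside $S$. Near
$\gamma$ we fix a coordinate $z$ and write $\zeta=z-z_\gamma$.
Derivatives with respect to parameters are always taken at a fixed
point of $\Sigma$.

The following definitions are those of \cite{Sh}. An
\emph{$M$-operator} is a function $M\in\cR$ such that at each $\gamma$
\begin{equation}\label{E:M}
 M=\frac{\lambda\,\alpha\alpha^t\sigma}{\zeta^2}
   +\frac{\alpha\circ\mu}{\zeta}+M_0+M_1\zeta+\dots,\qquad
 \begin{cases}
  \lambda=0 &\text{for }\gl,\ \so,\\
  \alpha^t\sigma M_1\alpha=0 &\text{for }\spn,
 \end{cases}
\end{equation}
with $\lambda\in\C$, $\mu\in\C^N$. Its \emph{velocity} is the tangent
vector to $\cT$ given by
\begin{equation}\label{E:vel}
 \dot z_\gamma=-\mu^t\sigma\alpha,\qquad
 \dot\alpha\equiv-M_0\alpha \pmod{\C\alpha}.
\end{equation}
An \emph{$L$-operator} is an $M$-operator of zero velocity.

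Fix vectors $e,f$ with $f^t\sigma e=1$, both isotropic in the
orthogonal case, and put $h=e\circ f$. In a suitable basis beginning
with $e$, the matrix $h$ is $\mathrm{diag}(1,0,\dots,0)$ for $\gl(N)$,
and $\mathrm{diag}(1,0,\dots,0,-1)$ otherwise. Locally on $\cT$ we can
write $\alpha=ce$ with a holomorphic $G$-valued function $c$. Put
\[
 \Phi_\gamma=\zeta^hc^{-1},\qquad \Phi_{P_j}=1 .
\]
For $p\in S$ let $\Lambda_p$ be the set of meromorphic $N\times N$
matrix germs $X$ at $p$ for which $\Phi_pX\Phi_p^{-1}$ is holomorphic.
It is an associative algebra. Another choice of $c$ or $z$ multiplies
$\Phi_\gamma$ on the left by a holomorphic invertible matrix, which
affects nothing below.

By a \emph{family} we mean a collection $X=(X_p)_{p\in S}$ of
meromorphic matrix germs. Operations on families are componentwise,
and $\Lambda=\bigoplus_p\Lambda_p$. A function on $\Sigma$ is
identified with the family of its germs.

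\begin{lemma}\label{L:key}
Let $\tau$ be a tangent vector to $\cT$. A $\g$-valued germ $M$ at
$\gamma$ satisfies \eqref{E:M} and \eqref{E:vel}, the dot denoting
$\pa_\tau$, if and only if
\[
 M\equiv\Phi_\gamma^{-1}\pa_\tau\Phi_\gamma \pmod{\Lambda_\gamma}.
\]
In particular, $L\in\cR$ is an $L$-operator if and only if
$L\in\Lambda_\gamma$ for all $\gamma$.
\end{lemma}

\begin{proof}
We have $chc^{-1}=\alpha\circ f'$ with $f'^t\sigma\alpha=1$. Let
$\g_{\ge j}$ be the sum of the eigenspaces of $\ad(chc^{-1})$ in $\g$
with eigenvalues at least $j$. A $\g$-valued germ $\sum X_j\zeta^j$
lies in $\Lambda_\gamma$ exactly when $X_j\in\g_{\ge-j}$ for all $j$.
The eigenvalues are $0,\pm1$, and also $\pm2$ in the symplectic case.
From the diagonal form of $h$ we read off
\[
 \g_{\ge1}=\{\alpha\circ\mu:\ \mu^t\sigma\alpha=0\},\qquad
 \g_{\ge0}=\{X\in\g:\ X\alpha\in\C\alpha\},
\]
and in the symplectic case
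\[
 \g_{\ge2}=\C\,\alpha\alpha^t\sigma,\qquad
 \g_{\ge-1}=\{X\in\g:\ \alpha^t\sigma X\alpha=0\}.
\]
This proves the lemma for $\tau=0$. For any $\tau$, the germ
\[
 \Phi_\gamma^{-1}\pa_\tau\Phi_\gamma
 =-\dot z_\gamma\,\frac{\alpha\circ f'}{\zeta}-\dot c\,c^{-1}
\]
satisfies \eqref{E:M} and \eqref{E:vel}. Subtracting it from $M$
reduces the lemma to the case $\tau=0$.
\end{proof}

\section{Lax equations and times}\label{S:Lax}

Fix an effective divisor $D=\sum_{j=1}^r m_jP_j$. A point of the phase
space $\cL^D$ consists of Tyurin data and an $L$-operator $L$ with
$(L)+D\ge0$ outside $\Gamma$. We work over the dense open part of
$\cT$ where the space of such $L$ has minimal dimension, so that
$\cL^D$ is a vector bundle. A tangent vector $u$ to $\cL^D$ is a pair
$(\tau,L_u)$, where $\tau$ is its projection to $\cT$ and
$L_u=\pa_uL\in\cR$.

\begin{lemma}\label{L:tan}
A pair $(\tau,L_u)$ with $L_u\in\cR$ is tangent to $\cL^D$ if and only
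if $(L_u)+D\ge0$ outside $\Gamma$ and
$L_u-[L,\Phi_\gamma^{-1}\pa_\tau\Phi_\gamma]\in\Lambda_\gamma$ for all
$\gamma$.
\end{lemma}

\begin{proof}
For large $q$ the $\g$-valued functions with divisor at least
$-D-q\Gamma$ form a vector bundle over $\cT$, by Riemann--Roch. By
Lemma~\ref{L:key}, $\cL^D$ is cut out of it by the vanishing of the
principal parts of $\Phi_\gamma L\Phi_\gamma^{-1}$. These equations
are linear in $L$ and have constant rank, so their linearization
defines the tangent space. It remains to note that
$\pa_u(\Phi L\Phi^{-1})
=\Phi\,(L_u-[L,\Phi^{-1}\pa_u\Phi])\,\Phi^{-1}$.
\end{proof}

For an $M$-operator $M$ of velocity $\tau$ put $\pa_M=(\tau,[L,M])$.
This pair satisfies the condition of Lemma~\ref{L:tan} at $\gamma$,
because both $L$ and $M-\Phi_\gamma^{-1}\pa_\tau\Phi_\gamma$ lie in
the algebra $\Lambda_\gamma$.

Fix a coordinate $w_i$ centred at each $P_i$, $1\le i\le r$. A
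\emph{time} is a triple $a=(P_i,k,m)$ with integers $k\ge1$ and $m$.
In the orthogonal and symplectic cases $k$ is odd, so that $L^k$ is
$\g$-valued. Let $X_a$ be the family equal to $w_i^{-m}L^k$ at $P_i$
and to $0$ at the other points of $S$. We denote by $M_a$ any
$M$-operator such that
\begin{equation}\label{E:Ma}
 M_a-X_a\ \text{ is holomorphic at }P_1,\dots,P_r,
\end{equation}
and put $\pa_a=\pa_{M_a}$. Since $X_a$ commutes with $L$, the poles of
$[L,M_a]$ at the $P_j$ are bounded by $D$. Hence $\pa_a$ is tangent to
$\cL^D$. By Lemma~\ref{L:key} and \eqref{E:Ma},
\begin{equation}\label{E:star}
 M_a-X_a\equiv\Phi^{-1}\pa_a\Phi\pmod\Lambda,\qquad
 \pa_aL=[L,\,M_a-X_a].
\end{equation}

\section{Commuting flows}\label{S:hier}

Constants are $M$-operators, so we may require $M_a(P_0)=0$. Then
$M_a$ is determined modulo the space $\cN$ of $M$-operators which are
holomorphic outside $\Gamma$ and vanish at $P_0$.

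\begin{theorem}\label{T:comm}
Consider any set of times, and an open set $U\subset\cL^D$ on which
the corresponding $M_a$ exist. Normalize them by $M_a(P_0)=0$.
\begin{enumerate}
\item If this determines the $M_a$ uniquely, the vector fields $\pa_a$
commute on $U$.
\item In any case, near a generic point of $U$ the $M_a$ can be chosen
so that the $\pa_a$ commute.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $M_a$ solves a finite linear system which depends holomorphically
on the point of $U$. Where $\dim\cN$ is constant, it can therefore be
chosen holomorphically, at least locally. The operator
$\nabla_a=\pa_a+M_a$ commutes with $L$, hence with every $X_b$. Also
$[X_a,X_b]=0$. Thus
\[
 [\nabla_a-X_a,\nabla_b-X_b]=[\nabla_a,\nabla_b]=\pa_u+M,
\]
where $u=[\pa_a,\pa_b]$ and $M=\pa_aM_b-\pa_bM_a+[M_a,M_b]\in\cR$.

The congruence in \eqref{E:star} says that the operator
$\Phi(\nabla_a-X_a)\Phi^{-1}$ has holomorphic coefficients. A
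commutator of two such operators also has holomorphic coefficients, so
$M\equiv\Phi^{-1}\pa_u\Phi\pmod\Lambda$. Moreover $M(P_0)=0$, and
$\pa_u+M$ commutes with $L$. By Lemma~\ref{L:key} this means that
$M\in\cN$ and $u=\pa_M$. In case (1) we have $\cN=0$, so $u=0$.

Near a generic point the vectors $\pa_M$, $M\in\cN$, form a subbundle
$\cV$ of the tangent bundle. Choose functions $x_1,\dots,x_d$ whose
differentials give a basis of $\cV^*$. Correct each $M_a$ by an
element of $\cN$ so that $\pa_ax_j=0$ for all $j$. Then
$[\pa_a,\pa_b]$ lies in $\cV$ and annihilates every $x_j$, so it
vanishes.
\end{proof}

\section{Symplectic structure}\label{S:sympl}

Fix a holomorphic differential $\varpi\ne0$ on $\Sigma$. For two
families put
\[
 \pair XY=\sum_{p\in S}\res_p\tr(X_pY_p)\,\varpi .
\]
Let $\Lambda'\supset\Lambda$ be the space of families $X$ for which
$\Phi X\Phi^{-1}\varpi$ is holomorphic. Then
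\begin{equation}\label{E:orth}
 \pair{\Lambda}{\Lambda'}=0,\qquad \pair{\cR}{\cR}=0 .
\end{equation}
The first equality holds because the trace is invariant under
conjugation. The second is the residue theorem.

A \emph{potential} of a tangent vector $u$ to $\cL^D$ is a family
$A_u$ such that
\begin{equation}\label{E:pot}
 A_u\equiv\Phi^{-1}\pa_u\Phi\pmod\Lambda,\qquad
 R_u:=L_u-[L,A_u]\in\Lambda'.
\end{equation}
At the points of $\Gamma$ the second condition follows from the first,
by Lemma~\ref{L:tan}. We call $u$ \emph{admissible} if it has a
potential. This means that $u$ changes the principal parts of
$L\varpi$ at the $P_j$ only by a holomorphic conjugation. For
admissible $u,v$ put
\begin{equation}\label{E:omega}
 \omega(u,v)=\pair{A_v}{L_u}-\pair{A_u}{R_v}.
\end{equation}

\begin{lemma}\label{L:indep}
The form $\omega$ is skew-symmetric and does not depend on the choice
of potentials.
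\end{lemma}

\begin{proof}
Substituting the definition of $R_v$ gives the skew-symmetric
expression
\begin{equation}\label{E:skew}
 \omega(u,v)=\pair{A_v}{L_u}-\pair{A_u}{L_v}-\pair{L}{[A_u,A_v]}.
\end{equation}
Two potentials of $u$ differ by an element of $\Lambda$, which is
orthogonal to $R_v$. So \eqref{E:omega} does not depend on $A_u$. By
skew-symmetry it does not depend on $A_v$ either.
\end{proof}

We now check that $\omega$ is the Krichever--Phong form. Write
$\Psi L=K\Psi$, where $K$ is diagonal and $\Psi\mathbf1=\mathbf1$ for
$\mathbf1=(1,\dots,1)^t$. Let $\delta$ be the exterior derivative on
the phase space. The form is defined in \cite{Sh} by
\[
 \omega_{KP}=-\frac12\sum_{p\in S}\res_p
 \tr\bigl(\delta\Psi\wedge\delta L\cdot\Psi^{-1}
 -\delta K\wedge\delta\Psi\cdot\Psi^{-1}\bigr)\varpi .
\]
It is considered on a submanifold $\cP^D_0\subset\cL^D$ obtained by
fixing the principal parts of $K\varpi$ at $P_1,\dots,P_r$. Lax flows
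preserve $K$, and hence $\cP_0^D$. The operator $L$ is taken in
\emph{general position}, which means that
\begin{equation}\label{E:gp}
 \Psi=\Xi\ \text{ near }P_j,\qquad
 \Psi=\zeta^{|\eps|}\,\Xi\,\Phi_\gamma\ \text{ near }\gamma .
\end{equation}
Here $\Xi$ is invertible, and holomorphic in the points of both
$\Sigma$ and $\cP^D_0$.

\begin{remark}
At the $P_j$, and at $\gamma$ for $\gl(N)$, this is the assumption
made in \cite[Section~7]{Sh}. For $\eps\ne0$ it replaces
\cite[(7.4)]{Sh}. That condition cannot hold when $\eps\neq0$, since it
makes $\Psi$ holomorphic while $\alpha^t\sigma\Psi^{-1}$ vanishes at
$\gamma$. To see that \eqref{E:gp} is the generic behaviour at
$\gamma$, consider the holomorphic germs
$\hat L=\Phi_\gamma L\Phi_\gamma^{-1}$ and
$y=\zeta^{|\eps|}\Phi_\gamma\mathbf1$. For generic $\alpha$ and
$\hat L(\gamma)\in\g$, the matrix $\hat L(\gamma)$ has simple spectrum
and none of its left eigenvectors annihilates $y(\gamma)$. Then $\Xi$
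is the matrix of left eigenvectors of $\hat L$ normalized by
$\Xi y=\mathbf1$.
\end{remark}

\begin{lemma}\label{L:KP}
In general position, every tangent vector to $\cP^D_0$ is admissible,
and $\omega_{KP}=\omega$ on $\cP_0^D$.
\end{lemma}

\begin{proof}
Put $A_u=\Psi^{-1}\pa_u\Psi$. Differentiating $K=\Psi L\Psi^{-1}$
gives $R_u=\Psi^{-1}(\pa_uK)\Psi$. The definition of $\omega_{KP}$
therefore reads
\[
 2\,\omega_{KP}(u,v)=\bigl(\pair{A_v}{L_u}-\pair{A_u}{R_v}\bigr)
 -\bigl(\pair{A_u}{L_v}-\pair{A_v}{R_u}\bigr).
\]
If $\eps\ne0$, the factor $\zeta$ in \eqref{E:gp} adds scalar matrices
to $A_u$ and $A_v$. We may drop them, since in this case
$L_u,L_v,R_u,R_v$ are traceless. What remains is
$A_u=\Phi^{-1}\pa_u\Phi+\Phi^{-1}(\Xi^{-1}\pa_u\Xi)\Phi$. This is a
potential, because $(\pa_uK)\varpi$ is holomorphic at the $P_j$. So
the right hand side equals $\omega(u,v)-\omega(v,u)=2\,\omega(u,v)$.
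\end{proof}

By \eqref{E:skew} and the Maurer--Cartan equation,
$\omega=\delta\pair{L}{\Psi^{-1}\delta\Psi}$ on $\cP_0^D$, so the form
is closed. Eigenvectors will not appear again.

\section{Hamiltonian theory}\label{S:Ham}

\begin{theorem}\label{T:main}
Let $a=(P_i,k,m)$, and let $M_a$ be any $M$-operator satisfying
\eqref{E:Ma} at a point of $\cL^D$. Then $\pa_a$ is admissible, and
for every admissible vector $u$ at this point
\[
 \omega(u,\pa_a)=\pa_uH_a,\qquad
 H_a=-\frac1{k+1}\res_{P_i}\tr(w_i^{-m}L^{k+1})\,\varpi .
\]
In particular, $\omega_{KP}(\,\cdot\,,\pa_a)=\delta H_a$ on $\cP_0^D$.
\end{theorem}

\begin{proof}
By \eqref{E:star}, the family $M_a-X_a$ is a potential of $\pa_a$ with
$R=0$. Hence, by \eqref{E:omega} and \eqref{E:orth},
\[
 \omega(u,\pa_a)=\pair{M_a-X_a}{L_u}=-\pair{X_a}{L_u}
 =-\res_{P_i}\tr(w_i^{-m}L^kL_u)\,\varpi=\pa_uH_a .\qedhere
\]
\end{proof}

The Hamiltonians are in involution: $\omega(\pa_b,\pa_a)=\pa_bH_a=0$,
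because a Lax flow preserves $\tr L^{k+1}$.

The same proof, with $0$ in place of $X_a$, shows that $\pa_M$ lies in
the kernel of $\omega$ whenever the $M$-operator $M$ is holomorphic
outside $\Gamma$. Constant $M$ give the tangent vectors to the orbits
of $G$. Since $\omega$ and $H_a$ are $G$-invariant, the theorem
descends to $\cP^D=\cP_0^D/G$.

Three remarks complete the comparison with \cite{Sh}.

\begin{remark}
In \cite{Sh} the field $\pa_a$ is put in the first argument of
$\omega_{KP}$. With that convention the sign of $H_a$ should be
reversed.
\end{remark}

\begin{remark}
For $\sln(N)$, the operator $L$ is traceless and $M_a$ is
$\gl(N)$-valued. Traceless $L$ form a submanifold of the phase space
for $\gl(N)$, and every Lax flow preserves it. Both theorems restrict
to it.
\end{remark}

\begin{remark}
For $\so(2n)$ and $\spn(2n)$, the operator $M_a$ is allowed in
\cite{Sh} to take values in a larger matrix algebra $\g^\diamond$. It
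contains $\g$ as a diagonal block, and the vectors $\alpha$ are
extended by zeros. This gives no new flows. Indeed, the corresponding
block $M_a'$ of $M_a$ is a $\g$-valued $M$-operator satisfying
\eqref{E:Ma}. If $[L,M_a]$ is $\g$-valued, as the Lax equation
requires, it equals $[L,M_a']$. If the normalized $M_a$ is unique,
then $M_a=M_a'$ and Theorem~\ref{T:comm}(1) applies.
\end{remark}

\section{Examples: the number of Tyurin points}\label{S:ex}

In this section all families are $\g$-valued, including those in
$\Lambda$ and $\Lambda'$. Let $\cA$ be the space of families which are
holomorphic at the $P_j$ and have the form \eqref{E:M} at each
$\gamma$. We call Tyurin data \emph{nonspecial} if every family lies
in $\cR+\cA$. Applying this to $X_a$, we see that for nonspecial data
all the $M_a$ exist, for every $L$. Related parametrizations of
principal bundles are studied in \cite{Wo}.

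\begin{proposition}\label{P:exist}
Let $|\Gamma|=Nl$ with an integer $l$, where $l\ge g$ for $\gl(N)$ and
$\spn(N)$, and $2l\ge g$ for $\so(N)$. Then generic Tyurin data are
nonspecial. They also satisfy $\cN=0$ for $\gl(N)$ with $l=g$, and for
$\so(N)$ with $2l=g$.
\end{proposition}

\begin{proof}
Take $q$ large. Map the functions with divisor at least $-q\Gamma$ to
the germs of order at least $-q$ at $\Gamma$, taken modulo the germs
\eqref{E:M}. This is a morphism of vector bundles over $\cT$, with
kernel $\g\oplus\cN$ in each fibre. By Riemann--Roch it is surjective
exactly at nonspecial data. So it suffices to find one example.

Take a basis $f_1,\dots,f_N$ of $\C^N$, made of isotropic vectors for
$\so(N)$, and symplectic for $\spn(N)$. Split $\Gamma$ into groups
$\Gamma_1,\dots,\Gamma_N$ of $l$ general points, and put $\alpha=f_j$
on $\Gamma_j$. Write $M=\sum m_{ij}\,f_i\circ f_j$, summing over all
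pairs for $\gl(N)$, over $i<j$ for $\so(N)$, and over $i\le j$ for
$\spn(N)$. The conditions \eqref{E:M} then decouple.

Apart from the diagonal symplectic entries, they allow $m_{ij}$ simple
poles on $\Gamma_i$ for $\gl(N)$, and on $\Gamma_i\cup\Gamma_j$
otherwise. If simple poles are allowed at $g$ general points, every
scalar Mittag-Leffler problem has a solution, unique up to a constant.
This settles these entries and the assertions on $\cN$.

A diagonal symplectic entry $m_{jj}$ may have double poles on
$\Gamma_j$. Its differential must vanish on $\Gamma_{j'}$, where
$f_{j'}$ is the basis vector paired with $f_j$. Solve the
Mittag-Leffler problem first. The differentials of the functions with
divisor at least $-2\Gamma_j$ form a space of dimension at least
$2l-g\ge l$. They therefore take arbitrary values at the $l$ general
points of $\Gamma_{j'}$, and adding such a function gives the
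remaining condition.
\end{proof}

\begin{proposition}\label{P:ker}
Suppose that $D\ge(\varpi)$ and the Tyurin data are nonspecial. Then
the kernel of $\omega$ on admissible vectors consists of the $\pa_M$
with $M$ holomorphic outside $\Gamma$. If also $\cN=0$, the kernel is
the tangent space to the $G$-orbit, so $\omega$ is nondegenerate
modulo $G$.
\end{proposition}

\begin{proof}
Potentials can be taken $\g$-valued: use $\Phi^{-1}\pa_u\Phi$ at
$\gamma$, and project orthogonally onto $\g$ at the $P_j$. The
$\Lambda_p$ are the stalks of a self-dual vector bundle, trivial
outside $S$. Since $\varpi$ vanishes only at points $P_j$, the space
$\Lambda'$ describes its twist by the canonical bundle. Serre duality
gives
\[
 (\cR\cap\Lambda')^\perp=\cR+\Lambda,\qquad
 (\cR\cap\Lambda)^\perp=\cR+\Lambda'.
\]

We saw that the $\pa_M$ lie in the kernel. Conversely, let $v$ lie in
it. For $Y\in\cR\cap\Lambda'$ the pair $(0,Y)$ is a tangent vector
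with zero potential, so $\pair{A_v}{Y}=0$. Hence
$A_v\equiv M\pmod\Lambda$ for some $M\in\cR$. By Lemma~\ref{L:key},
$M$ is an $M$-operator holomorphic outside $\Gamma$. Subtracting
$\pa_M$, we may assume that $v=(0,L_v)$ and $A_v\in\Lambda$. Then
$\pair{A_u}{L_v}=\omega(v,u)=0$ for every potential $A_u$.

By Lemmas~\ref{L:key} and~\ref{L:tan}, a family $A\in\cA$ is a
potential of some vector as soon as $[L,A]\in\cR+\Lambda'$. This means
that $\pair{A}{[L,Z]}=0$ for all $Z$ in the finite-dimensional space
$\cR\cap\Lambda$. By linear algebra, $L_v-[L,Z]$ is orthogonal to
$\cA$ for one such $Z$. It is orthogonal to $\cR$ as well, hence to
all families. Thus $v=\pa_Z$.
\end{proof}

In \cite{Sh} the number $|\Gamma|$ is $ng$ for $\gl(n)$, $\sln(n)$,
$\so(2n)$ and $\so(2n+1)$, and $(n+1)g$ for $\spn(2n)$.
Proposition~\ref{P:exist} confirms the generic existence and
uniqueness of the normalized $M_a$ for $\gl(n)$ and $\sln(n)$, and for
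$\so(2n)$ in even genus. In the other cases existence can fail.

\begin{example}
Suppose there is a holomorphic $\g$-valued differential $\varphi\ne0$
such that $\res_\gamma\tr(M\varphi)=0$ for all $M$-operators $M$ and
all $\gamma$. With the numbers of \cite{Sh}, this happens for all
Tyurin data in the following cases.
\begin{enumerate}
\item $\g=\so(2n+1)$, any $g$. The residue $\alpha\circ\mu$ depends
only on $\mu$ modulo $\alpha$. So there are $2n\cdot ng$ linear
conditions on $\varphi$, in a space of dimension $n(2n+1)g$.
\item $\g=\so(2n)$ or $\spn(2n)$, $n\ge2$, $g=1$. Take
$\varphi=(x\circ y)\varpi\neq0$, with $x$ and $y$ orthogonal to all
the vectors $\alpha$ with respect to $\sigma$.
\end{enumerate}
If $M_a$ exists for $a=(P_i,1,m)$, the residue theorem applied to
$\tr(M_a\varphi)$ gives $\res_{P_i}w_i^{-m}\tr(L\varphi)=0$. If this
holds for all $m>-m_i$, which is the range used in \cite{Sh}, then
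$\tr(L\varphi)=0$ identically. For large $\deg D$ this is a nontrivial
linear condition on $L$, because any constant element of $\g$ times a
function with poles in $D$ and double zeros on $\Gamma$ is an
$L$-operator. So for generic $L$ some of the $M_a$ do not exist.
\end{example}

We have not determined all the surfaces and numbers $|\Gamma|$ for
which generic Tyurin data are nonspecial. Theorems~\ref{T:comm}
and~\ref{T:main} do not depend on the answer, since they hold for
every $|\Gamma|$ wherever the flows are defined.

\end{document}
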